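\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{Infrared Fixed Points at Large Order\\ in the Chiral Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ratios of the four-meson couplings of the SU($N$)$\times$SU($N$) chiral
Lagrangian are studied at arbitrary order $p^{2n}$, for every finite $N\geq2$.
At each order all ratios to the flavour singlet $S$ wave coupling approach
finite infrared fixed points. For large $n$ these fixed points are determined in
closed form, with a relative error $O(\ln n/n)$ which is uniform in the flavour
channel and the angular momentum. They are the ratios produced by the exchange of
one scalar flavour singlet. This solves the recursion for the massless leading
chiral logarithms at large order, including the cases SU(2) and SU(3), without
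truncation and without an expansion in $1/N$.

\smallskip
\noindent
PACS number(s): 11.10.Hi, 11.10.Jj, 12.39.Fe
\end{abstract}

\bigskip

At low energies QCD is described by the chiral Lagrangian for the Goldstone
bosons of its broken chiral symmetry \cite{wei,gl}. Its operators form an
infinite tower, ordered by powers of $p^2$. In a mass independent renormalization
scheme the running of the couplings of a given order is driven by the couplings
of lower order.

Symmetry leaves the values of the couplings open. Atance and Schrempp \cite{as1}
observed that their {\it ratios\/} nevertheless lose all memory of the initial
values as the renormalization scale $\mu$ goes to zero. At $O(p^4)$ the ratio
$L_i/L_j$ of two couplings is attracted to the ratio $\Gamma_i/\Gamma_j$ of their
one-loop coefficients. They also treated $O(p^6)$, where the limit used below is
that of their second paper \cite{as2}. One would like to know whether such
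infrared (IR) fixed points exist throughout the tower, and whether their values
obey a simple law.

In this paper we answer both questions for the couplings which enter the
scattering of massless mesons, for any number $N\geq2$ of flavours. We prove that
the ratios to the flavour singlet $S$ wave coupling have finite IR limits at every
order $p^{2n}$. Our main result, Eq.~(\ref{main}), gives all these limits in
closed form for large $n$. It contains no undetermined constant.

The fixed points are ratios of coefficients of leading logarithms. These follow
from one-loop diagrams at every order \cite{wei,bc}, and in the massless theory
they obey a nonlinear recursion \cite{kpv,kos,pv}. The recursion has been
iterated numerically to 137 loops for SU(2) \cite{kos}, and its first seven orders
have been tabulated for the lowest SU($N$) waves \cite{agvw}. In the
O($N+1$)/O($N$) model it can be solved at $N=\infty$, where a scalar singlet pole
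appears \cite{kpv,pv}. The problem of its large order behaviour was raised in
Ref.~\cite{quasi}, which identifies the mixing of partial waves as the obstacle.
Exact solutions were found there and in Ref.~\cite{2d} for simplified and for
two-dimensional recursions. We keep the full mixing at finite $N$, for which we
know of no earlier solution. Two of our tools have precedents. The linearization of
a Riccati equation was applied to a simplified recursion in Ref.~\cite{quasi}.
Group theory was applied to the crossing of partial waves in Ref.~\cite{bn}, and
the crossing matrix needed here was written in Ref.~\cite{kos} as a
Saalsch\"utzian ${}_4F_3$, the type of series which gives $6j$ symbols.

\smallskip

We write the Lagrangian as
\begin{equation}
{\cal L}=\frac{F_0^2}{4}\,{\rm tr}\,(\partial_\mu U\partial^\mu U^\dagger)
+\sum_{n\geq2}{\cal L}^{(2n)},\qquad U\in{\rm SU}(N),
\end{equation}
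with quark masses and external fields set to zero. There are $d=N^2-1$ mesons. A
pair of them can be in the symmetric flavour channels $I=1,S,Z,Z'$, which have
even angular momentum $l$, or in the antisymmetric channels $I=A,X$, which have odd
$l$. Only these combinations of $I$ and $l$ are considered below. For $N=3$ the
channel $Z'$ is absent and the others are $1,8_s,27,8_a,10+\overline{10}$. For
$N=2$ only $1,Z,A$ occur, with isospin $0,2,1$. The flavour crossing matrix for
$s\leftrightarrow t$ is (see e.g.\ \cite{dm}), in the order $1,S,Z,Z',A,X$,
\begin{equation}\label{C}
\renewcommand{\arraystretch}{1.45}
C=\begin{pmatrix}
\frac1d&1&\nu&\nu'&1&\frac{N^2-4}{2}\\
\frac1d&\frac{N^2-12}{2(N^2-4)}&\frac{\nu}{N+2}&-\frac{\nu'}{N-2}&\frac12&-1\\
\frac1d&\frac1{N+2}&\frac{N^2+N+2}{4(N+1)(N+2)}&\frac{\nu'}{N^2}&-\frac1N&-\frac{N-2}{2N}\\
\frac1d&-\frac1{N-2}&\frac{\nu}{N^2}&\frac{N^2-N+2}{4(N-1)(N-2)}&\frac1N&-\frac{N+2}{2N}\\
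\frac1d&\frac12&-\frac\nu N&\frac{\nu'}N&\frac12&0\\
\frac1d&-\frac2{N^2-4}&-\frac{\nu}{N(N+2)}&-\frac{\nu'}{N(N-2)}&0&\frac12
\end{pmatrix},
\end{equation}
where $\nu=\frac{N^2(N+3)}{4(N+1)}$, $\nu'=\frac{N^2(N-3)}{4(N-1)}$, and absent
channels are deleted. The first row lists $d_I/d$, with $d_I$ the dimension of the
channel. The matrix $C$ is an orthogonal involution for the scalar product
$\langle v,v'\rangle=\sum_I(d_I/d)\,v^Iv'^I$.

On shell, the four-meson vertex of ${\cal L}^{(2n)}$ in the channel $I$ is a
homogeneous polynomial in $s$ and $t$,
\begin{equation}
16\pi^2\left(\frac{s}{16\pi^2F_0^2}\right)^{n}\sum_{l=0}^nG^I_{nl}(\mu)\,P_l(z),
\qquad z=1+\frac{2t}{s}.
\end{equation}
This defines the dimensionless couplings $G^I_{nl}$. They are linear combinations
of the renormalized couplings in any operator basis. For $n=2$ they involve
$l_1,l_2$ for SU(2) and $L_1,L_2,L_3$ for SU(3).

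The structure of the renormalization group equations follows from power counting
\cite{wei,bc}. A $k$-loop term in the beta function of an $O(p^{2n})$ coupling is
a product of couplings of orders $p^{2n_a}$ with $\sum_a(n_a-1)=n-1-k$. By
induction each $O(p^{2n})$ coupling is a polynomial of degree at most $n-1$ in
$\tau=\ln(\Lambda^2/\mu^2)$, and its coefficient of $\tau^{n-1}$ does not depend
on the initial values at $\mu=\Lambda$. Thus
$G^I_{nl}=\omega^I_{nl}\tau^{n-1}+O(\tau^{n-2})$, and for all initial values
\begin{equation}\label{fp}
\left.\frac{G^I_{nl}}{G^1_{n0}}\right|_{\rm f.p.}\equiv
\lim_{\mu\to0}\frac{G^I_{nl}(\mu)}{G^1_{n0}(\mu)}=\frac{\omega^I_{nl}}{\omega^1_{n0}}
\qquad{\rm if}\quad\omega^1_{n0}\neq0 .
\end{equation}
If the scattering amplitude is evaluated at $\mu^2=s$, its loop diagrams have
lower degree in $\tau$ than the tree term. Hence the $\omega^I_{nl}$ are the
coefficients of its leading logarithms. They satisfy the recursion of
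Koschinski, Polyakov and Vladimirov, Eq.~(12) of Ref.~\cite{kos}. Its $t$ and $u$
channel terms are equal by Bose symmetry, so that it reads
\begin{equation}\label{rec}
(n-1)\,\omega^I_{nl}=\sum_{i=1}^{n-1}\sum_{J,l'}
\left(\frac12\delta^{IJ}\delta^{ll'}+C^{IJ}\Omega_n^{l'l}\right)
\frac{\omega^J_{il'}\,\omega^J_{n-i,l'}}{2l'+1},
\end{equation}
\begin{equation}
\left(\frac{z-1}2\right)^nP_{l'}\!\left(\frac{z+3}{z-1}\right)
=\sum_{l=0}^n\Omega_n^{l'l}P_l(z).
\end{equation}
The lowest order amplitude gives $\omega_{10}=(N,N/2,-1,1)$ in the symmetric
channels and $\omega_{11}=(N/2,0)$ in the antisymmetric ones.

We can now state the results. Let
\begin{equation}
w_{nl}=\frac{(n-l)!\,(n+l+1)!}{n!\,(n+1)!}=\prod_{k=1}^l\frac{n+1+k}{n+1-k}.
\end{equation}
{\it For every $N\geq2$ and every $n$ the fixed points (\ref{fp}) exist, and}
\begin{equation}\label{all}
\omega^1_{n0}>0,\qquad
\frac{|\omega^I_{nl}|}{\omega^1_{n0}}\leq\frac{2l+1}{2w_{nl}}
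\quad\mbox{\it for}\quad(I,l)\neq(1,0).
\end{equation}
{\it There is a number $\lambda=\lambda(N)$, with $3N/8\leq\lambda\leq2N/3$, such
that for $n\to\infty$}
\begin{equation}\label{growth}
\omega^1_{n0}=2\lambda^n\left[1+\frac{2(-1)^n}{d\,(n+1)}
+O\!\left(\frac{\ln n}{n^2}\right)\right].
\end{equation}
{\it For all $(I,l)\neq(1,0)$, uniformly in $0\leq l\leq n$,}
\begin{equation}\label{main}
\boxed{\;\left.\frac{G^I_{nl}}{G^1_{n0}}\right|_{\rm f.p.}
=(-1)^{n+l}\,\frac{2(2l+1)}{N^2-1}\,\frac{(n!)^2}{(n-l)!\,(n+l+1)!}
\left[1+O\!\left(\frac{\ln n}{n}\right)\right].\;}
\end{equation}
Here and below the implied constants may depend on $N$, but not on $n$, $l$ or
$I$. The proof has four steps. We bound the matrix $\Omega_n$, compute the lowest
orders, show by induction that the singlet $S$ wave dominates, and finally solve
the equation for this wave at large order.

\medskip

We begin with the {\it crossing of partial waves}. Rodrigues' formula gives
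\begin{equation}\label{power}
\left(\frac{1+z}2\right)^n=\frac1{n+1}\sum_{l=0}^n\frac{2l+1}{w_{nl}}P_l(z).
\end{equation}
Take four auxiliary two-component spinors $\psi_a$, write
$[ab]=\det(\psi_a,\psi_b)$, and put $s=[12][34]$, $t=[13][42]$, $u=[14][23]$. Then
$s+t+u=0$. A homogeneous polynomial of degree $n$ in $s,t$ becomes an SU(2)
invariant state of four spins $n/2$, and $s\leftrightarrow t$ is $(-1)^n$ times
the exchange of the spins 2 and 3. The polynomial
\[
s^nP_l(z)=(-1)^ls^{n-l}\sum_k\binom lk^2(-t)^ku^{l-k}
\]
is proportional to $s^{n-l}$ times the coefficient of $\alpha^l\beta^l$ in
$\det(\psi_1+\alpha\psi_2,\psi_3+\beta\psi_4)^{2l}$. It is therefore the state in
which the spins 1 and 2 are coupled to $l$. If ${\cal N}_l$ is its norm, the
recoupling formula \cite{edm} gives
\[
\Omega_n^{l'l}=\pm\frac{{\cal N}_{l'}}{{\cal N}_l}\sqrt{(2l+1)(2l'+1)}
\begin{Bmatrix}n/2&n/2&l\\ n/2&n/2&l'\end{Bmatrix}.
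\]
For $l'=0$ the $6j$ symbol is $\pm1/(n+1)$. Comparison with Eq.~(\ref{power}) then
shows that ${\cal N}_l/{\cal N}_0=w_{nl}/\sqrt{2l+1}$. A $6j$ symbol is invariant
under permutations of its columns. Moving a column $(n/2,n/2)$ to the last place,
we see that $n+1$ times the symbol is an entry of an orthogonal recoupling matrix.
Consequently
\begin{equation}\label{Phi}
\Omega_n^{l'l}=\frac{2l+1}{n+1}\,\frac{w_{nl'}}{w_{nl}}\,\Phi_{ll'},\qquad
|\Phi_{ll'}|\leq1,\qquad\Phi_{l0}=\Phi_{0l}=(-1)^{n+l}.
\end{equation}
The matrix $\Phi$ is symmetric because the exchange is an orthogonal involution.

Eq.~(\ref{Phi}) suggests the variables
\begin{equation}
h_{nl}=\frac{w_{nl}\,\omega_{nl}}{2l+1},\qquad a_n=\omega^1_{n0},\qquad
r_{nl}=\frac{h_{nl}}{a_n},\qquad
\sigma_n=\frac1{2(n-1)}\sum_{i=1}^{n-1}a_ia_{n-i}.
\end{equation}
We regard $h_{nl}$ and $r_{nl}$ as vectors in the index $I$, multiplied
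componentwise. With $j=n-i$ and $\eta=2/(n+1)$, the recursion becomes
\begin{equation}\label{rech}
\frac{h_{nl}}{\sigma_n}=\sum_{i=1}^{n-1}\pi_i\Big[\kappa_l\,r_{il}r_{jl}
+\eta\sum_{l'}(2l'+1)\,\Phi_{ll'}\,\kappa_{l'}\,C(r_{il'}r_{jl'})\Big]
\end{equation}
for the components allowed at the given $l$. Here
\[
\pi_i=\frac{a_ia_j}{2(n-1)\sigma_n},\qquad\kappa_l=\frac{w_{nl}}{w_{il}w_{jl}},
\]
and $\kappa_l=0$ for $l>\min(i,j)$. If $a_1,\dots,a_{n-1}$ are positive, the
$\pi_i$ are positive and sum to one. It then suffices to bound the square bracket
for each pair $(i,j)$, and we may take $i\leq j$.

For this purpose we divide the components other than the singlet $S$ wave into
three classes. Class $0$ is the singlet with even $l\geq2$, class $+$ consists of
the other symmetric channels, and class $-$ of the antisymmetric ones. Let
$\kappa^c$ be a bound on $\kappa_l$, and $K^c$ a bound on $\sum_l(2l+1)\kappa_l$,
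for the values of $l$ in class $c$. Since $w_{nl}$ decreases with $n$ and
increases with $l$, we have $\kappa_l\leq1/w_{il}$. Using also Eq.~(\ref{power})
at $z=\pm1$, we may take
\begin{equation}\label{K1}
\kappa^+=1,\quad\kappa^-=\frac i{i+2},\quad\kappa^0=\frac{i(i-1)}{(i+2)(i+3)},\quad
K^\pm=\frac{i+1}2,\quad K^0=\frac{i-1}2 .
\end{equation}
For $n\geq7$ and $i\geq2$ we shall use instead
\begin{equation}\label{K2}
\kappa^+=1,\quad\kappa^-=1-\tfrac43\eta,\quad\kappa^0=1-\tfrac52\eta,\quad
\eta K^\pm=\tfrac5{12},\quad\eta K^0=\tfrac5{12}-\eta .
\end{equation}
The first three values follow from (\ref{K1}) and $i\leq n/2$. The others follow
from the identity
\begin{equation}\label{wick}
\sum_l\frac{(2l+1)P_l(z)}{(i+1)w_{il}\,(j+1)w_{jl}}
=\frac1{n+1}\sum_{m=0}^ip_m\left(\frac{1+z}2\right)^m,\qquad
p_m=\binom im\binom jm\Big/\binom ni .
\end{equation}
Indeed, by Eq.~(\ref{power}) and the addition theorem, the left side is the average
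of $|\psi^\dagger\psi_1|^{2i}|\psi^\dagger\psi_2|^{2j}$ over unit spinors $\psi$,
where $\psi_1,\psi_2$ are unit spinors with $|\psi_1^\dagger\psi_2|^2=(1+z)/2$.
This average is the sum over Wick pairings divided by $(n+1)!$, and
$i!\,j!\binom im\binom jm$ pairings give the power $m$.

The value of $\Phi_{0l}$ means that $\int_0^1y^nP_l(2/y-1)\,dy=w_{nl}/(n+1)$. We
put $z=\pm(2/y-1)$ in Eq.~(\ref{wick}) and integrate with the weight $y^n$. With
the Chu--Vandermonde sum for the lower sign, this gives
\[
\sum_l(2l+1)\kappa_l=(i+1)(j+1)\sum_m\frac{p_m}{n+1-m},\qquad
\sum_l(-1)^l(2l+1)\kappa_l=\frac{(i+1)(j+1)}{(n+1)\binom ni^2}.
\]
The hypergeometric distribution $p_m$ has mean $\bar m=ij/n\leq n/4$ and variance
$\bar m^2/(n-1)$. Put $b=n+1-\bar m\geq(3n+4)/4$. Since $n+1-m\geq(n+2)/2$, we have
for $n\geq7$
\[
\sum_m\frac{p_m}{n+1-m}=\frac1b+\sum_m\frac{p_m\,(m-\bar m)^2}{b^2(n+1-m)}
\leq\frac1b\left(1+\frac1{2(3n+4)}\right)\leq\frac{1.02}b .
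\]
Moreover $(i+1)(j+1)\leq(n+2)^2/4$ and $\binom ni\geq21$. So $\eta$ times the sum of
$(2l+1)\kappa_l$ over even $l$, or over odd $l$, is at most
\[
\frac{1.02\,(n+2)^2}{(n+1)(3n+4)}+\frac{(n+2)^2}{4\cdot21^2\,(n+1)^2}<0.414<\frac5{12}.
\]
As $\kappa_0=1$, this establishes (\ref{K2}).

\medskip

Next we evaluate the {\it lowest orders}, listing only the allowed components. At
$O(p^2)$ we have $a_1=N$, $r_{10}=(1,\frac12,-\frac1N,\frac1N)$ and
$r_{11}=(\frac12,0)$. At $O(p^4)$, where $\Phi_{21}=\frac12$ and
$\Phi_{11}=\frac12$, Eq.~(\ref{rech}) gives
\begin{equation}
a_2=\frac{25}{36}N^2,\quad
r_{20}=\Big(1,\frac15,\frac{6+N}{5N^2},\frac{6-N}{5N^2}\Big),\quad
r_{21}=0,\quad r_{22}=\frac25\,r_{20}.
\end{equation}
For $N=2,3$ these are the four-meson fixed points of Ref.~\cite{as1}. At $O(p^6)$
only $l'=0$ contributes, and the symmetric and antisymmetric parts of
$C(r_{10}r_{20})$ are
\[
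y_e=\Big(0,\frac1{20},\frac{(N+1)(N+6)}{10N^3},-\frac{(N-1)(N-6)}{10N^3}\Big),\qquad
y_o=\Big(\frac{N^2+36}{20N^2},\frac9{10N^2}\Big).
\]
Therefore $a_3=\sigma_3=\frac{25}{72}N^3$, $r_{31}=r_{33}=y_o/2$, $r_{32}=-y_e/2$ and
\begin{equation}
r_{30}=\Big(1,\frac3{40},-\frac{(N+5)(N+6)}{20N^3},\frac{(N-5)(N-6)}{20N^3}\Big).
\end{equation}
At $O(p^8)$ we need only $a_4$. The weights are $\pi_1+\pi_3=\frac{36}{61}$ and
$\pi_2=\frac{25}{61}$. The corresponding sums over $l'$ in Eq.~(\ref{rech}) are
$\langle r_{10},r_{30}\rangle-\frac9{10}\langle r_{11},r_{31}\rangle
=\frac{41}{40}y_o^A$ and
$\frac{257}{250}\langle r_{20},r_{20}\rangle=\frac{257}{250}\cdot\frac65y_o^A$. Hence
\begin{equation}\label{a4}
\frac{a_4}{\sigma_4}=1+\frac{3387}{152500}\Big(1+\frac{36}{N^2}\Big),\qquad
\sigma_4=\frac{1525}{7776}N^4 .
\end{equation}
These values of $a_1,\dots,a_4$ and of $\omega^A_{n1}$, $n\leq3$, agree with
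Tables 2 and 3 of Ref.~\cite{agvw}.

\medskip

We now turn to the {\it dominance of the singlet $S$ wave at all orders}. As norm
of a vector we use its modulus in class $0$, and also in the classes $\pm$ if
$N=2$. For $N\geq3$ we use $\|v\|=\langle v,v\rangle^{1/2}$ in the classes $\pm$.
Since $d_I\geq d$ for $I\neq1$, we always have $\max_I|v^I|\leq\|v\|$. If $v,v'$
belong to class $c'$, the class $c$ part of $C(vv')$ has norm at most
$M_{cc'}\|v\|\,\|v'\|$, where in the order $0,+,-$
\begin{equation}
M=\begin{pmatrix}1/3&5/3&1\\1/3&1/6&1/2\\1/3&5/6&1/2\end{pmatrix}\ \ (N=2),\qquad
M=\begin{pmatrix}1/8&1&1\\4/15&1&7/8\\1/4&7/8&1/2\end{pmatrix}\ \ (N\geq3).
\end{equation}
For $c=\pm$ one may replace $\|v\|$ by $\max_I|v^I|$ in this bound.

For $N=2$ the entries of $M$ are the moduli of those of $C$. For $N\geq3$ the first
row follows from $d\geq8$ and the Cauchy--Schwarz inequality. The constant vector
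$1/d$ has norm $\sqrt{(d-1)(d+2)/(2d^3)}<4/15$ in class $+$ and
$\sqrt{(d-1)/(2d^2)}<1/4$ in class $-$, which gives the first column. The
antisymmetric block of the orthogonal matrix $C$ is half the unit matrix. So the
mixed blocks have norm at most $\sqrt3/2<7/8$, and the remaining block has norm at
most one.

Let $\ep_n=(\ep_n^0,\ep_n^+,\ep_n^-)$ bound the norms of $r_{nl}$ in the three
classes, for all $l$. By the explicit results above we can take
\begin{center}
\begin{tabular}{|c|ccc|}\hline
&$\ep_1$&$\ep_2$&$\ep_3$\\ \hline
$N=2$&$(0,\,1/2,\,1/2)$&$(0.4,\,0.4,\,0)$&$(0,\,0.35,\,0.25)$\\
$N\geq3$&$(0,\,7/8,\,1/2)$&$(0.4,\,0.42,\,0)$&$(0,\,0.26,\,0.15)$\\ \hline
\end{tabular}
\end{center}
For $N\geq3$ the squared class $+$ norms of $r_{10}$ and $r_{20}$ are
$\frac34-\frac1d$ and $\frac{3(N^2+36)}{50N^2}-\frac1d\leq\frac7{40}$. For $n=3$ the
squared norms in the classes $+$ and $-$ are largest at $N=3$, where they equal
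$\frac{21}{320}$ and $\frac7{320}$. Let $\hat\ep_n$ bound the individual
components in the same way. We take $\hat\ep_n=\ep_n$, except that
$\hat\ep_1^+=1/2$ and $\hat\ep_2^+=1/5$ for $N\geq3$.

For a pair $i\leq j$ define
\begin{align}
Y^0&=M_{00}+\sum_{c}M_{0c}K^{c}\ep_i^{c}\ep_j^{c},\qquad
Y^\pm=M_{\pm0}+\sum_{c}M_{\pm c}K^{c}\hat\ep_i^{c}\ep_j^{c},\nonumber\\
Q^c&=\frac{\kappa^c\hat\ep_i^c\ep_j^c+\eta Y^c}{1-\eta Y^0}.\label{Q}
\end{align}
By Eq.~(\ref{Phi}), the singlet $S$ wave component of the bracket in
Eq.~(\ref{rech}) differs from one by at most $\eta Y^0$. Its class $c$ part is
bounded by the numerator of $Q^c$. If $\eta Y^0<1$ for all pairs, it follows that
$a_n>0$, that $|a_n/\sigma_n-1|\leq\max\eta Y^0$, and that any number
$\ep_n^c\geq\max Q^c$ is a valid bound at order $n$.

We claim that for all $n\geq2$ a valid bound is
\begin{equation}\label{cone}
\ep_*=(0.4,\,0.4,\,0.3)\quad(N=2),\qquad\ep_*=(0.4,\,0.45,\,0.25)\quad(N\geq3).
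\end{equation}
This holds for $n=2,3$. The following table contains the induction. Its entries
are the rational numbers defined by Eq.~(\ref{Q}), rounded upwards.
\begin{center}
\begin{tabular}{|c|l|c|ccc|c|ccc|}\hline
&&\multicolumn{4}{c|}{$N=2$}&\multicolumn{4}{c|}{$N\geq3$}\\
$n$&pair&$\eta Y^0$&$Q^0$&$Q^+$&$Q^-$&$\eta Y^0$&$Q^0$&$Q^+$&$Q^-$\\ \hline
4&$(1,3)$&--&.246&.283&.212&--&.168&.309&.182\\
&$(2,2)$&--&.262&.262&.184&--&.173&.245&.149\\ \hline
5&$(1,4)$&.229&.296&.367&.268&.164&.196&.387&.211\\
&$(2,3)$&.228&.295&.341&.220&.097&.107&.185&.118\\ \hline
6&$(1,5)$&.222&.286&.397&.262&.165&.198&.425&.207\\
&$(2,4)$&.184&.238&.276&.174&.093&.111&.185&.108\\
&$(3,3)$&.248&.330&.329&.278&.088&.096&.213&.138\\ \hline
$\geq7$&$i=1$, $\eta=1/4$&.205&.257&.391&.244&.161&.192&.448&.202\\
&$i\geq2$, $\eta=1/4$&.241&.397&.372&.299&.145&.240&.449&.232\\
&$i\geq2$, $\eta\to0$&.171&.399&.256&.225&.119&.317&.372&.189\\ \hline
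\end{tabular}
\end{center}
The first eight rows use (\ref{K1}) and the last two use (\ref{K2}). For $n=4$ the
denominator of $Q^c$ is replaced by the lower bound on $a_4/\sigma_4$ from
Eq.~(\ref{a4}), namely $1.222$ for $N=2$ and $1.022$ for $N\geq3$. The bounds
$\ep_4,\ep_5$ used for $n=5,6$ are the maxima of $Q^c$ at those orders, rounded
upwards to two decimals. For $n\geq7$, where $\eta\leq1/4$, we insert
$\ep=\hat\ep=\ep_*$ for every order from 2 to $n-1$. For $i=1$ the $Q^c$ increase
with $\eta$. For $i\geq2$ their numerators and denominators are linear in $\eta$, so
the two end points suffice. As an example, the last two rows for $N=2$ come from
\[
\eta Y^0=\frac{41}{240}+\frac7{25}\eta,\qquad
Q^0=\frac{\frac4{25}(1-\frac52\eta)+\eta Y^0}{1-\eta Y^0}.
\]
Every $Q^c$ in the table lies below $\ep_*^c$. This proves (\ref{cone}), and with it
Eq.~(\ref{all}). We have also obtained
\begin{equation}\label{quarter}
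\tfrac34\leq a_n/\sigma_n\leq\tfrac54\qquad(n\geq3).
\end{equation}

In fact the ratios $r_{nl}$ decay. Let $\rho_n\leq1$ be the least number for which
$\rho_n\ep_*$ is a valid bound at order $n\geq2$. The last three rows satisfy
$Q^c\leq0.998\,\ep_*^c$. Apart from the term $\eta M_{c0}$, the numerator of $Q^c$
is linear in $\ep_j$. Hence
\[
\rho_n\leq0.998\max_{n/2\leq j<n}\rho_j+O(1/n),
\]
and taking the upper limit gives $\rho_n\to0$. Let $\xi_n$ be the maximum of
$|r^I_{nl}|$ over $(I,l)\neq(1,0)$, so that $\xi_n\leq1/2$ and $\xi_n\to0$. We
separate the crossed singlet $S$ wave in Eq.~(\ref{rech}) and bound the other
crossed terms by (\ref{K1}):
\begin{equation}\label{split}
\frac{h^I_{nl}}{\sigma_n}=\sum_i\pi_i\,\kappa_l\,r^I_{il}r^I_{jl}
+(-1)^{n+l}\frac\eta d+O\Big(\max_{i\leq j}\frac in\,\xi_i\xi_j\Big).
\end{equation}
For $(I,l)=(1,0)$ the first sum equals one, so $a_n/\sigma_n\to1$. The other
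components give
\[
n\xi_n\leq q_n\max_{j<n}\,j\xi_j+B,\qquad
q_n=\frac{\sigma_n}{a_n}\max_{i\leq n/2}\,\xi_i\Big(1+B\frac in\Big)\frac n{n-i}.
\]
Here and below $B$ denotes a sufficiently large constant. Treating
$i\leq\sqrt n$ and $i>\sqrt n$ separately, we find $\limsup q_n\leq1/2$. So
$n\xi_n$ is bounded, and the last term of Eq.~(\ref{split}) is $O(n^{-2})$. In
particular
\begin{equation}\label{an}
\xi_n=O(1/n),\qquad\frac{a_n}{\sigma_n}=1+(-1)^n\frac\eta d+O(n^{-2}).
\end{equation}

\medskip

It remains to solve for the {\it singlet $S$ wave at large order}. From
(\ref{quarter}) and the values of $a_1,a_2$ one obtains by induction
\[
\tfrac83\,(3N/8)^n\leq a_n\leq\tfrac85\,(2N/3)^n .
\]
Thus $f(x)=\sum_{n\geq1}a_nx^{n-1}$ has a radius of convergence $R=1/\lambda$ with
$3N/8\leq\lambda\leq2N/3$. By Eq.~(\ref{an}) it obeys the Riccati equation
\begin{equation}\label{ric}
f'=\tfrac12f^2+V,\qquad V=\sum_{n\geq2}v_nx^{n-2},\qquad
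v_n=(n-1)(a_n-\sigma_n)=\frac2d(-1)^na_n+O\Big(\frac{a_n}n\Big).
\end{equation}

Consider first $0<x<R$. Since $a_n\leq2\sigma_n$, all derivatives of $f^2-f'$ are
non-negative at $x$. The $k$th Taylor coefficient of $f$ at $x$ is therefore at
most $f(x)^{k+1}$. All coefficients are positive, so the original series converges
up to $x+1/f(x)$, that is $f(x)\geq1/(R-x)$. Since $|V|\leq Bf$, we obtain
$(1/f)'=-\frac12+O(R-x)$, and hence $f=2/(R-x)+O(1)$.

We linearize Eq.~(\ref{ric}) in the disc $|x|<R$ by
\begin{equation}
g(x)=\exp\Big(-\frac12\int_0^xf\Big),\qquad g''=-\tfrac12Vg .
\end{equation}
For $0<x<R$ the ratio $g(x)/(R-x)$ stays between two positive constants. In the
whole disc $|V(x)|\leq B/(R-|x|)$. Along each ray the equation
\[
g(x)=1-\tfrac12a_1x-\tfrac12\int_0^x(x-x')V(x')g(x')\,dx'
\]
thus has a bounded kernel, and $g$ is bounded by Gronwall's inequality. It follows
that $g'=O(W)$, where
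\[
W(x)=1+\ln\frac R{R-|x|}.
\]
In particular $g$ extends continuously to the closed disc.

The only zero of $g$ on the closed disc is $x=R$. To see this, fix
$0<\varphi<2\pi$ and put, for $0<x<R$,
\[
F(x)=e^{{\rm i}\varphi}f(xe^{{\rm i}\varphi}),\qquad
H=f-{\rm Re}\,F=\sum_na_nx^{n-1}(1-\cos n\varphi)>0 .
\]
We have ${\rm Re}\,(F^2)\leq(f-H)^2$ and $|v_n|\leq Ba_n$. So for $x\geq R/2$
\[
H'=\tfrac12\big(f^2-{\rm Re}\,(F^2)\big)+\sum_nv_nx^{n-2}(1-\cos n\varphi)
\geq H\big(f-\tfrac12H-B\big),
\]
and therefore $(\ln(H/f))'\geq\frac12(f-H)-2B$. Wherever $H\leq f$ this derivative
is at least $-2B$. Hence $H\geq\gamma f$ on $[R/2,R)$ for some $\gamma>0$, and
\[
|g(xe^{{\rm i}\varphi})|=g(x)\exp\Big(\frac12\int_0^xH\Big)
\geq{\rm const}\cdot(R-x)^{1-\gamma}.
\]
If $g(Re^{{\rm i}\varphi})$ vanished, the left side would be $O((R-x)W)$, which is a
contradiction.

It follows that $f=-2g'/g=O(W)$ outside any neighbourhood of $x=R$, in particular
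near $-R$. The alternating sign in $v_n$ now improves the bound on $V$ near $R$:
\[
V(x)=-\frac2d\,\frac{f(-x)-a_1}x+O\Big(\sum_n\frac{a_n}n|x|^n\Big)=O(W).
\]
So $g'$ is continuous up to the boundary near $R$. Its value at $R$ is not zero, by
the behaviour of $g$ on the real axis. Hence $|g|/|x-R|$ stays between two positive
constants near $R$, and $g''=O(|x-R|\,W)$ there. On the segment
$x'=R+\theta(x-R)$ we have $W(x')\leq W(x)-\ln\theta$, so that
\[
f-\frac2{R-x}=-\frac2{(x-R)\,g(x)}\int_R^x(x'-R)\,g''(x')\,dx'=O(|x-R|\,W).
\]
Together with the bound away from $R$ this gives $f^2=4/(R-x)^2+O(W^2)$ in the
whole disc. The coefficient of $x^{n-2}$ in $f^2$ is $2(n-1)\sigma_n$. Cauchy's
estimate on the circle $|x|=R(1-1/n)$ and Eq.~(\ref{an}) then yield
\[
a_n=2\lambda^n(1+e_n),\qquad e_n=O(\ln^2n/n).
\]

We sharpen this by inserting it back into Eq.~(\ref{an}). With
$E_n=e_1+\dots+e_n$ and $\sum_ie_ie_{n-i}=O(\ln^pn/n)$, where at first $p=5$, we get
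\[
e_n=\frac{2E_{n-1}}{n-1}+\phi_n,\qquad
\phi_n=(-1)^n\frac\eta d+O\Big(\frac{\ln^pn}{n^2}\Big).
\]
The sequence $E_n/(n(n+1))$ tends to zero and has the increments
$\phi_n/(n(n+1))$. Therefore
\[
E_n=-n(n+1)\sum_{k>n}\frac{\phi_k}{k(k+1)}=O\Big(\frac{\ln^pn}n\Big),
\]
where the alternating part of the sum is bounded by its first term. Thus
$e_n=(-1)^n\eta/d+O(\ln^pn/n^2)$. In particular $e_n=O(1/n)$, and the argument can
be repeated with $p=1$. This proves Eq.~(\ref{growth}).

Eq.~(\ref{growth}) implies $\pi_i=O(1/n)$ uniformly in $i$. For $(I,l)\neq(1,0)$
the first sum in Eq.~(\ref{split}) is then at most $(B/n)\sum_i1/(ij)$ in modulus.
Hence, uniformly in $I$ and $l$,
\begin{equation}\label{rfinal}
r^I_{nl}=(-1)^{n+l}\frac2{d\,(n+1)}+O\Big(\frac{\ln n}{n^2}\Big).
\end{equation}
Multiplication by $(2l+1)/w_{nl}$ gives Eq.~(\ref{main}) and completes the proof.

The order of the error in Eq.~(\ref{main}) cannot be improved. At fixed $l$ and for
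$i\leq j$ we have $\pi_i\kappa_l=(1+O(1/i))/n$. Inserting Eq.~(\ref{rfinal}) into
the first sum of Eq.~(\ref{split}), one finds that the remainder in
Eq.~(\ref{rfinal}) equals $8(-1)^n\ln n/(dn)^2+O(n^{-2})$.

\medskip

The result has a simple {\it interpretation}. The exchange of a scalar flavour
singlet of mass $M_S$, coupled to the Goldstone bosons as in Ref.~\cite{egpr},
gives an amplitude proportional to $\delta^{ab}\delta^{ce}s^2/(M_S^2-s)$ plus the two
crossed terms. By Eq.~(\ref{power}) its $O(p^{2n})$ part has
\[
h^I_{nl}\propto M_S^{-2n}\Big[\delta^{I1}\delta_{l0}+(-1)^{n+l}\frac2{d\,(n+1)}\Big].
\]
This is the pattern of Eqs.~(\ref{growth}) and (\ref{rfinal}), with
$M_S^2=16\pi^2F_0^2/(\lambda\tau)$. Whatever physics fixes the couplings at the
scale $\Lambda$, their IR ratios at high order are those of singlet scalar exchange.
Eq.~(\ref{main}) also shows that beyond some order {\it none\/} of the
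$\omega^I_{nl}$ vanishes. The ratio of any two couplings $G^I_{nl}$ of such an order
then has a finite, nonzero fixed point.

The sums of the leading logarithms follow as well. For fixed $I$ and $l$,
\begin{equation}
\sum_n\frac{\omega^I_{nl}}{2l+1}\,x^{n-1}
=\delta^{I1}\delta_{l0}\,\frac{2\lambda}{1-\lambda x}
+(-1)^l\,\frac{4\lambda}d\,\ln(1+\lambda x)+\dots,
\end{equation}
where the omitted series converges absolutely for $|x|\leq1/\lambda$. None of these
functions is meromorphic at $x=-1/\lambda$. The chiral Lagrangian is therefore not
quasi-renormalizable in the strict sense of Ref.~\cite{quasi}, which requires
meromorphy in the whole plane, for any finite $N$.

Two towers of couplings to external fields are determined by the same solution.
They are the contact terms of order $s^n$ in the singlet scalar and the vector form
factors, which for SU(2) begin with $l_4$ and $l_6$. In units of
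$(s/16\pi^2F_0^2)^n$ they run as $f_n^{S,V}\tau^n+O(\tau^{n-1})$, where
\cite{ff,agvw}
\[
nf^S_n=\frac12\sum_{k=1}^n\omega^1_{k0}f^S_{n-k},\qquad
nf^V_n=\frac16\sum_{k=1}^n\omega^A_{k1}f^V_{n-k},\qquad f_0^{S,V}=1 .
\]
For $n\to\infty$ we obtain
\begin{equation}
f^S_n\sim c_S\,\lambda^n,\qquad f^V_n\sim(-1)^{n+1}c_V\,\frac{\lambda^n}{n^2},\qquad
c_S,c_V>0 .
\end{equation}
In the scalar case the generating function is
$(1-\lambda x)^{-1}\exp\sum_ke_k(\lambda x)^k/k$, which gives
$c_S=\exp\sum_ke_k/k$. In the vector case it is
${\cal F}(x)=\exp\sum_k\omega^A_{k1}x^k/(6k)$, whose series converges absolutely for
$|x|\leq R$. The recursion then gives first $f^V_nR^n=O(1/n)$ and next
$f^V_nR^n=O(\ln n/n^2)$. So its terms with $k\leq n/2$ are negligible, and dominated
convergence in the others gives $c_V=2{\cal F}(-R)/d$.

We have no closed expression for $\lambda$, which cancels in the fixed point ratios.
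As an indication only, the values of $a_6$ and $a_7$ listed in Ref.~\cite{agvw},
inserted into Eq.~(\ref{growth}) without the error term, give $\lambda\approx1.15$
for SU(2) and $\lambda\approx1.70$ for SU(3). The corrections to Eq.~(\ref{main})
are still sizeable at these orders. For the SU(2) $P$ wave at $n=6$ and $7$ the
listed coefficients give the ratios $-0.10$ and $0.25$, against the asymptotic
values $-0.21$ and $0.19$.

Throughout, the limit $\mu\to0$ is taken first, at fixed order. The results
therefore do not predict the measured couplings at a hadronic scale, and $M_S$ is
not the mass of a physical resonance. The couplings which first contribute to
amplitudes with more than four mesons, and the remaining couplings to quark masses
and external fields, are not covered by this analysis.

\end{document}
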